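# Large deviations of the top eigenvalue of weighted random graphs: from constant degree through the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Hiesmayr and Nam determined the large deviations of the largest eigenvalue of an Erdős–Rényi graph with Weibull edge weights and constant mean degree $d$. Augeri and Basak determined the upper tail for sub-Gaussian weights and $\log n\ll d\ll n$. We treat the remaining sparse regimes. We find both tails above the bulk edge, from constant $d$ up to and including the critical window. For heavier-than-Gaussian weights we also find the upper tail for all larger $d=o(n)$. The heavy-tailed rate function is obtained in closed form, and light-tailed universality is proved without any regularity assumption on the tail.

## 1. Introduction

Let $G$ be the Erdős–Rényi graph on $V=[n]$ with edge probability $p=d/n$, where $\inf_n d>0$ and $p\to0$. Put independent copies $Y_{ij}$ of a real random variable $Y$ on its edges, and let $Z$ be the weighted adjacency matrix. We normalise $\mathbb EY^2=1$ and assume one of the following.

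* **(Weibull)** For some $\alpha\in(0,2]$ and $\kappa>0$, both $-\log\mathbb P(Y\ge r)$ and $-\log \mathbb P(|Y|\ge r)$ are asymptotic to $\kappa r^\alpha$ as $r\to\infty$.
* **(Light)** For some $\alpha>2$, $\mathbb P(|Y|\ge r)\le e^{-r^\alpha}$ for all large $r$.

Write $\lambda_1$ for the largest eigenvalue, and set $\lambda^\circ=\lambda_1(Z-\mathbb EZ)$.

### 1.1 Previous results

For constant $d$, Ganguly, Hiesmayr and Nam [GHN] found both tails of $\lambda_1(Z)$ when both tails of $Y$ are comparable to $e^{-\kappa r^\alpha}$, $\alpha\ne2$. For $\alpha>2$, the probability of exceeding $1+\delta$ times the typical value is $n^{1-(1+\delta)^2+o(1)}$, whatever $\alpha$ is. For $1<\alpha<2$ their rate involves a variational problem that they leave unevaluated. Gaussian weights with constant $d$ were treated by Ganguly and Nam [GN]. The case $Y\equiv1$, $d\ll\sqrt{\log n/\log\log n}$, is due to Bhattacharya, Bhattacharya and Ganguly [BBG].

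Augeri and Basak [AB] found the upper tail for centred sub-Gaussian weights and $\log n\ll d\ll n$. They list as open the regime $d=O(\log n)$, and the regime $\alpha<2$, $d\gg(\log n)^{2/\alpha}$. In the latter they expect deviations to be created by a single large entry. Dense matrices with $\alpha<2$ were treated by Augeri [A].

For bounded centred weights, and for $Y\equiv1$, the typical value at $d\asymp\log n$ was found by Alt, Ducatez and Knowles [ADK] and by Tikhomirov and Youssef [TY]. The estimates of [ADK] hold for $d\ge(\log n)^{4/5+\varepsilon}$ with arbitrary polynomial error probability, so they also yield the upper tail in those cases.

### 1.2 Results

Define
$$e_k=\frac{k(k-3)}2,\qquad c_k=\frac k2(k-1)^{1-\alpha},\qquad \psi(r)=-\log \mathbb P(|Y|\ge r),$$
$$h(s)=\sup_{\theta\ge0}\{\theta s+1-\mathbb Ee^{\theta Y^2}\},\qquad J_b(y)=b\,h(1+y/b).$$
We use $h$ only when $\alpha\ge2$. It is then convex, with $h(1)=0$ and $0<h(s)\le s\log s-s+1$ for $s>1$. So $J_b$ is an increasing homeomorphism of $[0,\infty)$ with $J_b'(0)=0$.

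There are five regimes, each with a scale $a_n$ and a function $R$ on $(0,\infty)$. In each of them $d/a_n^2\to b$.

| | weights | degree | $a_n$ | $R(u)$ |
|---|---|---|---|---|
| (a) | Weibull, $\alpha<2$ | $d/(\log n)^{2/\alpha}\to b\in[0,\infty)$ | $(\log n)^{1/\alpha}$ | $\min_{k\ge2}(e_k+\kappa c_ku^\alpha)$ |
| (b) | Weibull, $\alpha=2$ | $d=o(\log n)$, $b=0$ | $\sqrt{\log n}$ | $\min_{k\ge2}(e_k+\kappa c_ku^2)$ |
| (c) | Weibull, $\alpha=2$ | $d/\log n\to b\in(0,\infty)$ | $\sqrt{\log n}$ | see (1) |
| (d) | Light | $d=o(\log n)$, $b=0$ | see (2) | $u^2-1$ |
| (e) | Light | $d/\log n\to b\in(0,\infty)$ | $\sqrt{\log n}$ | $J_b(u^2)-1$ |

In regime (c),
$$R(u)=\min_{k\ge1}\min_B\Big\{e_k+\kappa u^2\sum_{i<j}B_{ij}^2+\sum_iJ_b(u^2B_{ii})\Big\},\tag{1}$$
where $B$ ranges over symmetric $k\times k$ matrices with entries in $[0,1]$ and $\lambda_1(B)\ge1$. In regime (d),
$$a_n^2=\log n\cdot\sup_{r>0}\frac{r^2}{\Lambda+\psi(r)},\qquad \Lambda=\log\frac{\log n}{d}.\tag{2}$$

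For bounded $u$, only finitely many $k$ matter in these minima. By compactness, $R$ is always continuous and strictly increasing, from $-1$ to $\infty$.

**Theorem 1.** In each of the regimes (a)–(e), for every $u>\sqrt b$ and $t=u+b/u$,
$$-\log\mathbb P(\lambda^\circ\le ta_n)=n^{-R(u)+o(1)}.$$
In particular, $\mathbb P(\lambda^\circ>ta_n)=n^{-R(u)+o(1)}$ when $R(u)>0$.

Here $t$ runs over all values above the bulk edge $2\sqrt b$. The case $R(u)<0$ is the lower tail. Since $\|\mathbb EZ\|\le d|\mathbb EY|$, the theorem also holds for $\lambda_1(Z)$ whenever $d\,\mathbb EY=o(a_n)$. This includes bounded $d$, and centred $Y$.

**Theorem 2.** Assume (Weibull) with $\alpha<2$, and $(\log n)^{2/\alpha}\ll d\ll n$. Let $c_*=\min_{k\ge2}c_k$. For every $u>1$,
$$\lim_{n\to\infty}-d^{-\alpha/2}\log\mathbb P\big(\lambda^\circ>(u+1/u)\sqrt d\,\big)=\kappa c_*u^\alpha .$$

### 1.3 What is new

1. **All sparse regimes.** Theorems 1 and 2, together with [AB], give the upper tail for centred Weibull weights of every shape and all $1\lesssim d\ll n$. Theorem 1 contains the four main theorems of [GHN]. It is new outside the cases listed in §1.1.

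2. **Universality.** The light-tailed exponents $(1+\delta)^2-1$ and $1-(1-\delta)^2$ of [GHN] hold for all $d=o(\log n)$, assuming only an upper bound on the tail of $|Y|$. At $d\asymp\log n$ the rate depends on the law of $Y$ through $h$.

3. **An explicit heavy-tailed rate.** For $\alpha\le2$ and $d=o((\log n)^{2/\alpha})$, the exponent for exceeding $1+\delta$ times the typical value is
$$\min_{k\ge2}\Big\{\frac{k(k-3)}2+\frac k2(k-1)^{1-\alpha}(1+\delta)^\alpha\Big\}.$$

4. **A single entry is not always optimal.** We have $c_2=1$ and $c_3=3\cdot2^{-\alpha}$, and $c_k$ increases for $k\ge1/(2-\alpha)$. So in Theorem 2 a single large entry is optimal exactly when $\alpha\le\log_23$. For zero-diagonal matrices, this confirms the expectation of [AB] in that range and refutes it for $\log_23<\alpha<2$.

5. **A mixed mechanism.** In regime (c), for large $u$, every minimiser in (1) uses both a heavy clique and atypically large rows. Indeed, a diagonal $B$ costs at least $J_b(u^2)-1\ge(\kappa-o(1))u^2$, while a triangle costs $\frac34\kappa u^2$. A matrix $B$ with zero diagonal is improved by $(1-\varepsilon)B+\varepsilon\,\mathrm{Id}$, because $J_b'(0)=0$.

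Theorem 1 and the semicircle law also give the typical value: $\lambda^\circ/a_n\to u_*+b/u_*$ in probability, where $u_*=\max\{\sqrt b,R^{-1}(0)\}$. We do not study deviations below the bulk edge.

## 2. Tools

We write $A_U$ for a principal submatrix, and $\operatorname{ex}(F)=|E(F)|-|V(F)|$ for a graph $F$. A connected graph containing a $k$-clique has $\operatorname{ex}(F)\ge e_k$. In particular, $\operatorname{ex}(F)\ge-1$.

The first lemma evaluates the constant in the spectral inequality of [GHN]. The reduction to cliques follows [MS] and [GHN]. The version without a constraint on the clique number appears in [A].

**Lemma 3.** Let $0<\alpha\le2$. Let $A$ be the adjacency matrix of a nonnegatively weighted graph with clique number $\omega\ge2$. Then
$$\sum_{i<j}A_{ij}^\alpha\ge\lambda_1(A)^\alpha\min_{2\le k\le\omega}c_k.$$
For a $k$-clique with equal weights, the left side equals $c_k\lambda_1(A)^\alpha$.

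*Proof.* The last statement is immediate. Suppose first that $\alpha\ge4/3$, so that $\theta=\alpha/(2\alpha-2)\in[1,2]$. Hölder's inequality gives
$$\lambda_1(A)^\alpha\le2\sum_{i<j}A_{ij}^\alpha\cdot(\max\Phi)^{\alpha-1},\qquad \Phi(x)=\sum_{(i,j):\,i\sim j}(x_ix_j)^\theta,$$
where the maximum is over probability vectors. Take a maximiser with minimal support.

If two vertices of the support were non-adjacent, $\Phi$ would be convex under transfer of mass between them, and one of them could be emptied. So the support is a clique, of some size $k\in[2,\omega]$.

For $i,j$ in the support with $x_i\ge x_j$, write $x_i=m(1+\sqrt z)$ and $x_j=m(1-\sqrt z)$. As a function of $z\in[0,1]$,
$$\Phi=C_0+C_1\sum_{l\ge0}\binom\theta{2l}z^l+C_2(1-z)^\theta,\qquad C_1,C_2\ge0.$$
This is convex, since $\binom\theta{2l}\ge0$ for $\theta\in[1,2]$. An interior maximum would therefore also be attained at $z=1$, contradicting minimality. Hence $z=0$.

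Thus $x$ is uniform on its support, and $2\Phi^{\alpha-1}=2\big((k-1)k^{1-2\theta}\big)^{\alpha-1}=1/c_k$.

At $\alpha=4/3$ we have $c_k\ge1$, because $k^3\ge8(k-1)$. So for $\alpha<4/3$,
$$\lambda_1(A)\le\Big(\sum_{i<j}A_{ij}^{4/3}\Big)^{3/4}\le\Big(\sum_{i<j}A_{ij}^\alpha\Big)^{1/\alpha}.$$
This suffices because $c_2=1$. ∎

The next lemma uses the nonbacktracking method of [BBK] and [ADK].

**Lemma 4.** Given $0<\sigma<v$ and $K>0$, there is $\eta_0>0$ with the following property. Let $W$ be $n\times n$ symmetric with zero diagonal and independent centred entries satisfying $|W_{ij}|\le\eta_0$ and $\mathbb EW_{ij}^2\le\sigma^2/n$. Let $U=\{i:\sum_jW_{ij}^2\le\sigma^2\}$. Then $\mathbb P(\|W_U\|>2v)\le n^{-K}$ for large $n$.

*Proof.* Let $\mathcal B_{(i,j),(k,l)}=W_{kl}1_{j=k}1_{i\ne l}$. By [BBK, Theorem 2.5], applied to $W/\sigma$, the spectral radius of $\mathcal B$ is less than $v$ except with probability
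$$Cn^{3-c(\sigma/\eta_0)\log(v/\sigma)},$$
where $C,c>0$ are universal. This is at most $n^{-K}$ if $\eta_0$ is small.

By the Ihara–Bass formula [BBK, Lemma 4.1], a number $z>\eta_0$ is an eigenvalue of $\mathcal B$ exactly when the matrix
$$\Gamma_{ij}(z)=-\frac{zW_{ij}}{z^2-W_{ij}^2}\quad(i\ne j),\qquad\Gamma_{ii}(z)=1+\sum_j\frac{W_{ij}^2}{z^2-W_{ij}^2}$$
is singular. Since $\Gamma(z)\to\mathrm{Id}$ as $z\to\infty$, on the above event we get $\Gamma(v)\succeq0$.

Let $D$ be diagonal with $D_{ii}=v+\sum_jW_{ij}^2/(v-|W_{ij}|)$. The matrix $D-W-v\Gamma(v)$ has off-diagonal entries $W_{ij}^3/(v^2-W_{ij}^2)$, and each diagonal entry is the sum of the absolute values of the other entries in its row. So it is positive semidefinite, and $W\preceq D$. Likewise $-W\preceq D$. For $i\in U$ we have $D_{ii}\le v+\sigma^2/(v-\eta_0)\le2v$ if $\eta_0$ is small. ∎

For $t=u+b/u$ with $u>\sqrt b$, define a regularised resolvent by
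$$\varphi_t(s)=\frac1{\max(t-s,\rho)},\qquad\rho=\frac{t-2\sqrt b}2.$$

**Lemma 5.**

(i) Let $W$ be $n\times n$ symmetric with zero diagonal and i.i.d. centred entries, with $n\mathbb EW_{12}^2\to b$ and $n\mathbb EW_{12}^4\to0$. For each $\varepsilon>0$ there is $c>0$ such that, for large $n$,
$$\mathbb P\big(|n^{-1}\operatorname{tr}\varphi_t(W)-1/u|>\varepsilon\big)\le e^{-cn}.$$

(ii) Consider a symmetric matrix $\begin{pmatrix}A&C^{\mathsf T}\\C&H'\end{pmatrix}$ and a unit vector $f$. Put $x=Cf$ and $Q=\varphi_t(H')$. If $\langle f,Af\rangle+\langle x,Qx\rangle>t$, then the matrix has an eigenvalue larger than $t$.

*Proof.* (i) The mean spectral distribution tends to the semicircle law on $[-2\sqrt b,2\sqrt b]$. For $b>0$ this is the semicircle theorem under Lindeberg's condition [BS, Theorem 2.9]. For $b=0$ the limit is $\delta_0$, by the second moment. The integral of $\varphi_t$ against the limit is $1/u$.

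Since $\varphi_t$ is monotone, interlacing shows that changing one row and column changes the trace by at most $2/\rho$. The bounded differences inequality finishes the proof, as in [GL].

(ii) Evaluate the quadratic form of the matrix minus $t$ at $(f,Qx)$, and use $Q(t-H')Q\preceq Q$. ∎

## 3. One-row estimates

In Sections 3–5 we work in regimes (a)–(e), so $p=n^{-1+o(1)}$. In regime (d) put
$$\theta_n=\frac{\log n}{a_n^2}=\inf_{r>0}\frac{\Lambda+\psi(r)}{r^2}.$$
Here $\Lambda\to\infty$ and $\Lambda=O(\log\log n)$. Also $0<\theta_n\le\Lambda+\psi(1)<\infty$. Hence $d/a_n^2=\theta_ne^{-\Lambda}\to0$ and $a_n^2\gtrsim\log n/\log\log n$.

Set
$$H=Z/a_n,\qquad\mu=\mathbb EH_{12},\qquad\bar H=H-\mu\mathbf 1\mathbf 1^{\mathsf T}.$$
Then $|\mu|\le n^{-1+o(1)}$ and $\lambda_1(\bar H)=\lambda^\circ/a_n-\mu$. Because $R$ is continuous, a deterministic $o(1)$ change of $t$ in any of our bounds is harmless. We will use the following observation:
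$$\text{zeroing $m$ rows and columns of }\mu\mathbf 1\mathbf 1^{\mathsf T}\text{ changes it by at most }2|\mu|\sqrt{nm}\text{ in norm.}\tag{3}$$

For a parameter $M\ge1$, define an edge cost and a vertex cost:
$$I(r)=\begin{cases}\kappa r^\alpha&\text{(a),(b),(c)}\\Mr^2&\text{(d),(e)}\end{cases}\qquad\qquad J(y)=\begin{cases}My&\text{(a)}\\\kappa y&\text{(b)}\\y&\text{(d)}\\J_b(y)&\text{(c),(e).}\end{cases}$$

**Lemma 6.** Fix $M$, and then a sufficiently small $\eta>0$. The following hold for all fixed $r,y\ge0$ and $\varepsilon>0$.

(i) $\mathbb P(|Y|\ge ra_n)\le n^{-I(r)+o(1)}$.

(ii) $\mathbb P\big(\sum_jH_{1j}^21_{|H_{1j}|\le\eta}\ge b+y\big)\le n^{-J(y)+o(1)}$.

(iii) Let $\xi$ be a vector of $n_1\sim n$ independent copies of $H_{12}$. In regimes (a) and (b), assume $y=0$. Then
$$\mathbb P\big(\|\xi\|^2\ge b+y-\varepsilon,\ |\operatorname{supp}\xi|\le n^{1/3}\big)\ge n^{-J(y)-o(1)}.$$

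*Proof.* (i) This follows from the tail assumptions. Under (Light), note that $a_n^\alpha\gg\log n$.

(ii) Let $\hat Y=Y1_{|Y|\le\eta a_n}$. For $\theta\ge0$, Chernoff's bound is
$$\exp\big\{-\theta a_n^2(b+y)+d(\mathbb Ee^{\theta\hat Y^2}-1)\big\}.$$
In (c) and (e), optimise over fixed $\theta$. In (b), take $\theta<\kappa$ and let $\theta\uparrow\kappa$.

In (a), take $\theta=Ma_n^{\alpha-2}\to0$. For small $\eta$ we have $\theta\hat Y^2\le M\eta^{2-\alpha}|Y|^\alpha\le\kappa|Y|^\alpha/2$. By $e^x-1\le xe^x$ and dominated convergence, $\mathbb Ee^{\theta\hat Y^2}-1\le(1+o(1))\theta$. This gives the bound $n^{-My+o(1)}$.

In (d), take $\theta=(1-\delta)\theta_n$. We have $\theta_nY^2\le\Lambda+\psi(|Y|)$, and $\psi(|Y|)$ is stochastically dominated by a standard exponential variable. So $d\,\mathbb Ee^{\theta Y^2}\le de^{(1-\delta)\Lambda}/\delta=o(\log n)$. Let $\delta\downarrow0$.

(iii) The probability that more than $n^{1/3}$ edges are present is smaller than any power of $n$. If $y=0$, use Chebyshev's inequality: $\|\xi\|^2$ has mean $b+o(1)$ and variance $O(d/a_n^4)=o(1)$.

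Let $y>0$. The $\mathrm{Bin}(n_1,p)$ and $\mathrm{Poisson}(n_1p)$ point probabilities are uniformly asymptotic on $[0,n^{1/3}]$, and both laws have negligible mass beyond it. So we may take the number of edges to be Poisson.

In (c) and (e), $a_n^2\|\xi\|^2$ then dominates a sum of $\lfloor n_1p\rfloor\sim b\log n$ i.i.d. variables with log-moment generating function $\mathbb Ee^{\theta Y^2}-1$. Cramér's theorem gives the claim.

In (d), choose $r_n$ with $(\Lambda+\psi(r_n))/r_n^2\sim\theta_n$. By (Light), $r_n^{\alpha-2}=O(\Lambda)$, so $j=\lceil ya_n^2/r_n^2\rceil\to\infty$. Therefore $j(\Lambda+\psi(r_n))\sim y\log n$, and in particular $j\le\log n$. The number of edges with $|Y|\ge r_n$ is Poisson with mean $m=n_1pe^{-\psi(r_n)}=o(\log n)$. It equals $j$ with probability at least
$$e^{-m}(m/j)^j\ge\exp\{-m-j(\Lambda+\psi(r_n)+o(1))\}=n^{-y-o(1)}.\qquad∎$$

## 4. Deleting a few vertices removes the outliers

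**Proposition 7.** Let $u>\sqrt b$, $t=u+b/u$, $-1<\zeta<R(u)$ and $K>0$. There is a random set $X\subset V$ with $\mathbb E|X|\le n^{-\zeta+o(1)}$ such that
$$\mathbb P\big(\lambda_1(\bar H_{V\setminus X})\ge t\big)=O(n^{-K}).$$

We will assign a cost to each small connected set and let $X$ be the union of the expensive ones. Fix $w\in(\sqrt b,u)$ with $R(w)>\zeta$.

### Step 1. A deterministic inequality

**Claim 1.** If $M$ is large enough, the following holds for every finite connected graph $F$ with edge weights $A_e\ge0$ and vertex weights $y_i\ge0$:
$$\operatorname{ex}(F)+\sum_eI(A_e)+\sum_iJ(y_i)<\zeta\quad\Longrightarrow\quad\lambda_1\big(A+w^{-1}\operatorname{diag}y\big)<w.\tag{4}$$

*Proof.* Call the left-hand sum the cost. Suppose it is less than $\zeta$ but the eigenvalue is at least $w$, with unit eigenvector $f\ge0$. Both $\sum I(A_e)$ and $\sum J(y_i)$ are at most $\zeta+1$.

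*Regimes (d), (e).* Here $\|A\|\le\delta:=\sqrt{2(\zeta+1)/M}$, so $\max y_i\ge w(w-\delta)$. The cost is at least $J(w(w-\delta))-1$, which exceeds $\zeta$ for large $M$.

*Regime (a).* Here $\lambda_1(A)\ge w':=w-(\zeta+1)/(Mw)$. By Lemma 3 the cost is at least $R(w')$, which exceeds $\zeta$ for large $M$.

*Regime (b).* Attach to each vertex $i$ a pendant edge of weight $\sqrt{y_i}$. This does not change $\operatorname{ex}(F)$. Extending $f$ by $\sqrt{y_i}f_i/w$ at the new vertices shows that the new weighted graph has $\lambda_1\ge w$. By Lemma 3 the cost is at least $R(w)$.

*Regime (c).* Put $x_i=f_i^2$, $a^2=\sum_eA_e^2$ and $\pi(x)=\sum_{ij\in E(F)}x_ix_j$. By Cauchy–Schwarz,
$$w\le2a\sqrt{\pi(x)}+w^{-1}\sum_iy_ix_i.$$
Suppose $i,j$ are non-adjacent, with $\sum_{l\sim i}x_l\ge\sum_{l\sim j}x_l$. Delete $j$, replace $x_i$ by $x_i+x_j$, and replace $y_i$ by $\max(y_i,y_j)$. The inequality persists, and $\sum J(y_i)$ does not increase. Repeating this, we reach a $k$-clique of $F$.

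On this clique put $A'_{ij}=a\sqrt{x_ix_j/\pi(x)}$ for $i\ne j$, or $A'=0$ if $\pi(x)=0$. Then $\sum_{i<j}A'^2_{ij}\le a^2$. Testing against $(\sqrt{x_i})_i$ shows that $B=A'/w+\operatorname{diag}(y)/w^2$ has $\lambda_1(B)\ge1$. This remains true after capping the entries of $B$ at $1$. By (1), the cost is at least $R(w)$.

In each case we have a contradiction. ∎

Fix such an $M$. Then choose the following, in order:

* $t_0\in(w+b/w,\,t)$;
* $\varepsilon>0$ with $w+(b+\varepsilon)/w<t_0$ and $2\sqrt{b+3\varepsilon}<t_0$;
* an integer $L$ with $t(1-3/L)>t_0$;
* $\eta\in(0,1)$ small enough for Lemma 6, and with $2\eta\le\eta_0$, where $\eta_0$ comes from Lemma 4 with $\sigma^2=b+2\varepsilon$ and $v^2=b+3\varepsilon$.

Let $W_{ij}=H_{ij}1_{|H_{ij}|\le\eta}$. Call an edge *large* if $|H_{ij}|>\eta$. Call a vertex $i$ *bad* if it meets a large edge or if $\sum_jW_{ij}^2>b+\varepsilon$. Let $S$ be the set of bad vertices.

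### Step 2. Global estimates

**Claim 2.** There is $\gamma>0$ such that, with probability $1-O(n^{-K})$, we have $\|\bar H_{V\setminus S}\|\le t_0$ and at most $n^{1-\gamma}$ vertices lie within distance $L$ of $S$.

*Proof.* The rows of $W-\mathbb EW$ indexed by $V\setminus S$ have norm at most $\sqrt{b+\varepsilon}+o(1)\le\sigma$. On $V\setminus S$, the matrices $\bar H$ and $W-\mathbb EW$ differ by $o(1)$ in norm, because
$$n|\mu-\mathbb EW_{12}|\le\frac d{\eta a_n^2}\,\mathbb E[Y^2;|Y|>\eta a_n]\to0.$$
Lemma 4 gives the first assertion.

By Lemma 6, a given vertex is bad with probability at most $n^{-8\gamma}$, for some $\gamma\in(0,1/4)$. Each edge affects the status of only two vertices. So by the generalised Hölder inequality [F], $m$ given vertices are all bad with probability at most $n^{-4\gamma m}$. For $m=\lceil n^{1-2\gamma}\rceil$ this gives $\mathbb P(|S|\ge m)\le(en^{-2\gamma})^m$.

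All degrees in $G$ are at most $6d+\log^2n=n^{o(1)}$, except with probability $n2^{-\log^2n}$. The second assertion follows. ∎

### Step 3. The set $X$

For a set $T$ that is connected in $G$, define
$$y_i^T=\Big(\sum_{j\notin T}W_{ij}^2-b\Big)_+,\qquad\operatorname{cost}(T)=\operatorname{ex}(G[T])+\sum_{e\in E(G[T])}I(|H_e|)+\sum_{i\in T}J(y_i^T).$$
Put
$$\beta=\min\{J(\varepsilon/2),\tfrac12I(1)\min(\eta^2,\varepsilon/2)\},\qquad N=(\zeta+1)/\beta,\qquad k_0=4L(N+\zeta+4).$$
Let $X$ be the union of all connected $T$ with $|T|\le k_0$ and $\operatorname{cost}(T)\ge\zeta$.

Fix $T$ and a connected graph $F$ on it. The event $G[T]=F$ has probability at most $n^{-|E(F)|+o(1)}$. Given this event, the variables $I(|H_e|)$ and $J(y_i^T)$ are independent and nonnegative. By Lemma 6, each of them is at least $x$ with probability at most $n^{-x+o(1)}$, for every fixed $x$. Their sum has the same property, as one sees by capping the boundedly many summands and rounding them down to a fine grid.

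So the expected number of sets $T$ inducing a copy of $F$ and having cost at least $\zeta$ is at most
$$n^{-\operatorname{ex}(F)+o(1)}\,n^{-(\zeta-\operatorname{ex}(F))+o(1)}.$$
There are finitely many $F$, so $\mathbb E|X|\le n^{-\zeta+o(1)}$.

**Claim 3.** A connected set $T\subset V\setminus X$ with $|T|\le k_0/2$ has $\operatorname{ex}(G[T])<\zeta$ and contains at most $N$ bad vertices.

*Proof.* The first assertion holds because $\operatorname{cost}(T)<\zeta$.

For each vertex of $T$ that meets a large edge, add the other end of one such edge. The resulting set $T'$ is connected, has at most $k_0$ vertices, and is not contained in $X$. So $\operatorname{cost}(T')<\zeta$.

A bad vertex $i\in T$ has either $y_i^{T'}\ge\varepsilon/2$ or $\sum_{j\in T'}\min(|H_{ij}|,1)^2\ge\min(\eta^2,\varepsilon/2)$. Since $I(r)\ge I(1)\min(r,1)^2$, in both cases
$$J(y_i^{T'})+\tfrac12\sum_{j\in T'}I(|H_{ij}|)\ge\beta.$$
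These quantities sum to at most $\operatorname{cost}(T')+1<\zeta+1$. ∎

### Step 4. Near the bad vertices

The *level* of a vertex of $V\setminus X$ is its distance, possibly infinite, to $S\setminus X$ in $G[V\setminus X]$.

**Claim 4.** Let $1\le\ell\le L$, and let $U$ be a connected component of the set of vertices of level less than $\ell$. Then $\lambda_1(H_U)\le t_0$.

*Proof.* We build a connected core $T\subset U$ in two stages. Assign to each vertex of $U$ a nearest bad vertex. The two are joined by a path in $U$ of length less than $L$.

*First stage.* Start with one bad vertex of $U$. Suppose some bad vertex of $U$ is not yet in $T$. Since $U$ is connected, it has an edge with one end assigned to a bad vertex in $T$ and the other end assigned to a bad vertex outside $T$. Add a path of length less than $2L$ joining these two bad vertices. Repeat until $T$ contains all bad vertices of $U$.

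*Second stage.* Fix a breadth-first forest of $U$ rooted at the current set $T$. Its depth is less than $L$. If an edge of $G[U]$ is neither inside $T$ nor in the forest, add both its ends and all their ancestors to $T$. This increases $\operatorname{ex}(G[T])$ by at least one. Repeat while possible.

Each step adds at most $2L$ vertices, so $|T|\le k_0/2$ during the first $N+\zeta+3$ steps. By Claim 3, the first stage ends within $N$ steps and the second within $\zeta+1$ steps. The final set $T$ therefore has cost less than $\zeta$.

Every edge of $G[U]$ not inside $T$ now joins a vertex $j\in U\setminus T$ to its parent $i$. Such a $j$ is not bad, so $H_{ij}=W_{ij}$. For each of these edges use
$$2H_{ij}f_if_j\le w^{-1}W_{ij}^2f_i^2+wf_j^2.$$
Let $A$ be the entrywise absolute value of $H_T$. For every $f\in\mathbb R^U$ we obtain
$$\langle f,H_Uf\rangle\le\Big[\lambda_1\big(A+w^{-1}\operatorname{diag}y^T\big)+\frac bw\Big]\|f_T\|^2+\Big[w+\frac{b+\varepsilon}w\Big]\|f_{U\setminus T}\|^2.$$
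By (4) and the choice of $\varepsilon$, both brackets are less than $t_0$. ∎

### Step 5. Gluing

Work on the event of Claim 2. Suppose that $\lambda=\lambda_1(\bar H_{V\setminus X})\ge t$, with unit eigenvector $f$. For some $\ell\in\{1,\dots,L\}$, the restriction $g$ of $f$ to level $\ell$ has $\|g\|^2\le1/L$. Since $g$ vanishes on $S$,
$$\langle f-g,\bar H(f-g)\rangle=\lambda-2\lambda\|g\|^2+\langle g,\bar Hg\rangle\ge t(1-3/L).$$

Write $f-g=f_-+f_+$, where the two parts are supported on levels below and above $\ell$. No edge joins their supports, and $f_-$ has at most $n^{1-\gamma}$ nonzero coordinates. By (3) and Claims 2 and 4,
$$\langle f-g,\bar H(f-g)\rangle=\langle f_-,Hf_-\rangle+\langle f_+,\bar Hf_+\rangle+o(1)\le t_0+o(1).$$
For large $n$ this contradicts the choice of $L$. Proposition 7 is proved. ∎

## 5. Proof of Theorem 1

The case $R(u)=0$ follows from the other cases by monotonicity in $t$. So assume $R(u)\ne0$.

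### 5.1 The upper bound on $-\log\mathbb P(\lambda^\circ\le ta_n)$

Suppose $R(u)>0$. Proposition 7 gives
$$\mathbb P(\lambda_1(\bar H)\ge t)\le\mathbb E|X|+O(n^{-K}).$$
Take $K>R(u)$ and let $\zeta\uparrow R(u)$.

Suppose $R(u)<0$. Let $m=\lceil4\mathbb E|X|\rceil+1\le n^{-\zeta+o(1)}$. With probability at least $1/2$, some $m$ vertices can be deleted so that the top eigenvalue of the remaining matrix is less than $t$. By symmetry and a union bound,
$$\mathbb P\big(\lambda_1(\bar H_{[n-m]})<t\big)\ge\tfrac12n^{-m}.$$
Independently of this event, the last $m$ vertices are isolated with probability at least $(1-p)^{nm}\ge e^{-2dm}$.

If both events occur, then $\lambda_1(\bar H)\le t+o(1)$, by (3) and $\zeta>-1$. This has probability at least $\exp(-n^{-\zeta+o(1)})$. Let $\zeta\uparrow R(u)$.

### 5.2 The lower bound on $-\log\mathbb P(\lambda^\circ\le ta_n)$

Now take $w>u$ such that $R(w)$ has the same sign as $R(u)$. There are $k\ge1$ and nonnegative weights $A_{ij},y_i$ on the $k$-clique with
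$$\lambda_1\big(A+w^{-1}\operatorname{diag}y\big)\ge w,\qquad E:=\sum_{i<j}I(A_{ij})+\sum_iJ(y_i)=R(w)-e_k.$$
In (a) and (b), take the optimal $k$, $A_{ij}=w/(k-1)$ and $y=0$. In (d) and (e), take $k=1$ and $y_1=w^2$. In (c), take $A_{ij}=wB_{ij}$ for $i\ne j$ and $y_i=w^2B_{ii}$, where $B$ is a minimiser in (1). Let $f\ge0$ be a unit top eigenvector, and put $\bar y=\sum y_if_i^2$.

Split $V=V_0\cup V_1$ with $|V_0|=n_0=\lfloor n/\log n\rfloor$ and $|V_1|=n_1$. Let $Q=\varphi_t(\bar H_{V_1})$ and fix a small $\varepsilon>0$. By Lemma 5(i), the event
$$\mathcal E=\{n_1^{-1}\operatorname{tr}Q\ge1/u-\varepsilon\}$$
has probability at least $1-e^{-cn}$. Condition on $H_{V_1}$, assuming $\mathcal E$, and on the unweighted graph $G[V_0]$.

**One trial.** Let $T$ be a $k$-clique of $G[V_0]$, identified with $[k]$. Put $\xi_i=(H_{ij})_{j\in V_1}$ for $i\in T$. Consider the event that:

* $H_{ij}\ge A_{ij}$ for all distinct $i,j\in T$;
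* $\|\xi_i\|^2\ge b+y_i-\varepsilon$ and $|\operatorname{supp}\xi_i|\le n^{1/3}$ for all $i\in T$;
* the supports of the $\xi_i$ are disjoint.

By the tail assumption and Lemma 6(iii), the first two conditions have probability at least $n^{-E-o(1)}$. Given them, the supports are independent and uniformly placed, so the third has probability $1-o(1)$.

Condition also on this event. The vector $x=\sum f_i\xi_i$ has exchangeable coordinates, at most $kn^{1/3}$ of them nonzero, and $\|x\|^2\ge b+\bar y-\varepsilon$. Averaging $\langle x,Qx\rangle$ over permutations of the coordinates gives
$$\frac{\operatorname{tr}Q}{n_1}\|x\|^2+\frac{\langle\mathbf 1,Q\mathbf 1\rangle-\operatorname{tr}Q}{n_1(n_1-1)}\big(\langle\mathbf 1,x\rangle^2-\|x\|^2\big)\ge\Big(\frac1u-2\varepsilon\Big)\|x\|^2,$$
because the second term is $O(n^{-2/3})\|x\|^2$.

Also $0\le\langle x,Qx\rangle\le\|x\|^2/\rho$. So, with conditional probability at least $\varepsilon\rho$, we have $\langle x,Qx\rangle\ge(1/u-3\varepsilon)\|x\|^2$. In that case
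$$\langle f,H_Tf\rangle+\langle x,Qx\rangle\ge\langle f,Af\rangle+(1/u-3\varepsilon)(b+\bar y-\varepsilon).$$
At $\varepsilon=0$ the right side is at least $w+b/u>t$. For small $\varepsilon$, Lemma 5(ii) and (3) therefore give $\lambda_1(\bar H)>t-o(1)$.

Thus each clique produces this conclusion with probability at least $q=n^{-E-o(1)}$. Disjoint cliques give conditionally independent trials.

**The case $k\le2$.** Let $m=\lfloor n/\log^4n\rfloor$. There are at least $m$ disjoint $k$-cliques in $G[V_0]$, except with probability $\exp(-n^{1-o(1)})$. For $k=1$ this is trivial. For $k=2$, failure gives a vertex cover of size $2m$, which has probability at most $n^{2m}\exp\{-p\binom{n_0-2m}2\}$.

Since $e_k=-1$, we have $qm=n^{-R(w)-o(1)}$, and
$$\mathbb P\big(\lambda_1(\bar H)\le t-o(1)\big)\le e^{-qm}+\exp(-n^{1-o(1)}).$$
As $R(w)>-1$, minus the logarithm of the right side is at least $n^{-R(w)-o(1)}$.

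**The case $k\ge3$.** The number $\nu$ of $k$-cliques in $G[V_0]$ has $\mathbb E\nu=n^{-e_k+o(1)}$. Summing over the overlap $j$ of two cliques gives
$$\mathbb E\nu^2\le\mathbb E\nu\sum_{j=0}^kn^{e_j-e_k+o(1)}\le n^{o(1)}\,\mathbb E\nu,$$
since $e_j\le e_k$. Hence $\mathbb P(\nu\ge1)\ge n^{-e_k-o(1)}$. One trial then gives
$$\mathbb P\big(\lambda_1(\bar H)>t-o(1)\big)\ge n^{-R(w)-o(1)}.$$

In both cases, letting $w\downarrow u$ completes the proof. ∎

## 6. Proof of Theorem 2

Now let $H=Z/\sqrt d$, $b=1$, $t=u+1/u$ and $s_n=d^{\alpha/2}$. Since $s_n\gg\log n$, powers of $n$ are negligible at this speed.

### 6.1 Lower bound

Choose $k$ with $c_k=c_*$, and let $w>u$. The event that $H_{ij}\ge w/(k-1)$ for all $i<j\le k$ has probability $\exp\{-(\kappa c_*w^\alpha+o(1))s_n\}$.

Apply Lemma 5(ii) to $H-\mathbb EH$, with first block $[k]$ and $f=k^{-1/2}\mathbf 1$. The vector $x$, the matrix $Q$ and the first block are independent. The coordinates of $x$ are i.i.d. and centred, with variance $(1+o(1))/n$, and $\mathbb E\|x\|^4=O(1)$. So $\mathbb E\langle x,Qx\rangle\to1/u$ by Lemma 5(i), and $\mathbb E\langle x,Qx\rangle^2=O(1)$.

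By the Paley–Zygmund inequality, $\langle x,Qx\rangle\ge1/u-(w-u)/2$ with probability bounded away from zero. Together with the planted clique, this gives $\lambda_1(H-\mathbb EH)>t$. Let $w\downarrow u$.

### 6.2 Upper bound

Fix $1<w<u'<u$ and $0<\theta<\kappa$. Put $t'=u'+1/u'$ and $\delta=(t-t')/3$. Let $\tau=d^{(2-\alpha)/8}$, so that $d/\tau^2\gg s_n$. Choose $\eta>0$ with $2\eta^{2-\alpha}c_*w^\alpha\le\delta^2$.

As in [BC] and [A], split $H=H^{(1)}+H^{(2)}+H^{(3)}$ according to whether $|Y_{ij}|$ lies in $[0,\tau]$, $(\tau,\eta\sqrt d]$ or $(\eta\sqrt d,\infty)$. Put $W=H^{(1)}-\mathbb EH^{(1)}$. Since $\sqrt d\,\mathbb E[|Y|;|Y|>\tau]\to0$, we have, in operator norm,
$$H-\mathbb EH=W+H^{(2)}+H^{(3)}+o(1).\tag{5}$$

**The larger entries.** Let $G'\subset G$ consist of the edges with $|Y_e|>\tau$. The complete graph has at most $n^2(2en)^m$ connected subgraphs with $m$ edges. Also $\mathbb E[e^{\theta|Y|^\alpha};|Y|>\tau]=o(1/d)$. Summing over connected subgraphs $F\subset G'$ with at least one edge, for large $n$,
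$$\mathbb E\sum_F\exp\Big(\theta\sum_{e\in F}|Y_e|^\alpha\Big)\le n^2\sum_{m\ge1}\big(2ed\,\mathbb E[e^{\theta|Y|^\alpha};|Y|>\tau]\big)^m\le n^2.$$
So, except with probability $n^2\exp(-\theta c_*w^\alpha s_n)$, every component of $G'$ has $\sum_e|H_e|^\alpha\le c_*w^\alpha$. On that event, apply Lemma 3 and the Hilbert–Schmidt bound to each component. This gives $\|H^{(3)}\|\le w$ and $\|H^{(2)}\|\le\delta$.

The probability that $H^{(3)}$ has at least $N$ nonzero entries above the diagonal is at most $(n^2\mathbb P(|Y|>\eta\sqrt d))^N$. This is negligible for a large constant $N$. We may therefore assume that
$$H^{(3)}\preceq wP_T\quad\text{for some }T\text{ with }|T|=2N,\tag{6}$$
where $P_T$ is the coordinate projection onto $T$.

**The small entries.** We have $|W_{ij}|\le2\tau/\sqrt d$ and $n\mathbb EW_{12}^2\to1$. Since $d/\tau^2\gg\log n$, Bernstein's inequality shows that all rows of $W$ have norm at most $1+o(1)$ with high probability. By Lemma 4, $\|W\|\le2+o(1)$ with high probability.

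So, with high probability, $Q=(t'-W)^{-1}=\varphi_{t'}(W)$ is positive definite, has bounded norm, and satisfies $n^{-1}\operatorname{tr}Q=1/u'+o(1)$.

Fix $r\in(1/u',1/w)$. A fraction of the diagonal entries of $Q$, bounded away from zero, is at most $r$. Moreover $\sum_{i,j}Q_{ij}^2=O(n)$. Hence a uniformly random set $T$ of size $2N$ satisfies $\|Q_T\|<1/w$ with probability bounded away from zero. This inequality implies $wP_T\preceq t'-W$. By symmetry, for every fixed $T$ of size $2N$,
$$\mathbb P\big(\lambda_1(W+wP_T)\le t'\big)\ge c>0.$$

Talagrand's inequality [T] states that, for independent coordinates in intervals of length $\ell$ and a convex set $\mathcal C$,
$$\mathbb P(\mathcal C)\,\mathbb P(\operatorname{dist}(\cdot,\mathcal C)\ge s)\le e^{-s^2/(4\ell^2)}.$$
The function $\lambda_1(W+wP_T)$ is convex and $\sqrt2$-Lipschitz in the entries above the diagonal. Therefore
$$\mathbb P\big(\lambda_1(W+wP_T)>t'+\delta\big)\le c^{-1}e^{-c'd/\tau^2}.$$
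This remains negligible at speed $s_n$ after a union bound over the at most $n^{2N}$ sets $T$.

By (5) and (6), we have $\lambda_1(H-\mathbb EH)\le t'+2\delta+o(1)<t$, except with probability $\exp\{-(\theta c_*w^\alpha-o(1))s_n\}$. Let $\theta\uparrow\kappa$ and $w\uparrow u$. ∎
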